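# Exact Floquet theory of Faraday patterns in a trapped dipolar superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linear Faraday problem of a three-dimensional trapped dipolar superfluid in the Thomas–Fermi regime, including the breathing motion that the drive imposes on the cloud. For any drive amplitude and waveform, all surface and bulk perturbations split into finite blocks with explicit coefficients. Each polygonal mode obeys a single Hill equation. The static-background Mathieu equation used so far fails at first order in the drive: for a recently simulated ¹⁶⁴Dy gas it overestimates growth rates and tongue widths by factors of 1.6 to 2.2. We prove that interaction and trap modulation share their resonance frequencies but are not equivalent. For every polygon there is a trap aspect ratio at which the interaction-driven tongue closes to first order while the trap-driven tongue stays open. We also prove that dipolar forces lower every polygonal resonance and open bulk resonances that are not subharmonic. Finally, we obtain the first-order Lee–Huang–Yang shift of every polygonal resonance as a finite sum.

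## I. Introduction

A periodically driven fluid can break its spatial symmetry through parametric resonance [1]. In Bose–Einstein condensates such Faraday patterns are produced by modulating the scattering length or the trap [2,3], and they have been predicted in dipolar gases [4]. Kwon *et al.* [5] observed polygonal surface patterns in a condensate with contact interactions. They described them by a Mathieu equation with Stringari's frequencies $\sqrt\ell\,\omega_r$ [6].

Semwal *et al.* [7] recently extended this picture to dipolar gases. They simulated the extended Gross–Pitaevskii equation (eGPE) and derived a dipolar Mathieu equation, evaluating its coefficients mode by mode. They left open the relation between the two driving protocols, bulk excitations at higher drive frequencies, and the inclusion of the Lee–Huang–Yang (LHY) term in the analysis. Moreover, Refs. [5,7] both linearize about a static cloud. The cloud actually breathes with an amplitude proportional to the drive, so its motion pumps the surface modes at the same order as the drive itself.

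Here we remove the static-background approximation and address these three questions. We use the scaling solution for time-dependent traps [8] and its dipolar version [9]. Linearization in the comoving frame is known for contact gases [8,10] and for pulsating bubbles [11]. Undriven dipolar spectra were computed in Refs. [12,13], using the Ferrers–Dyson theorem that polynomial densities in an ellipsoid generate polynomial potentials. Our main tool is a reduction of the driven problem to the surface of the cloud, which makes every block explicit. It also extends the LHY shift of the quadrupole mode, found by Lima and Pelster [14], to all $\ell$.

Sections II–IV introduce the model, its background solution and the drives. Section V treats the instability, Sec. VI the LHY shift, and Sec. VII concludes. The derivations are in Appendices A–D. All numbers are evaluations of closed formulas or are quoted from Ref. [7]; we report no simulations.

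## II. Dipolar superfluid

We consider $N$ atoms of mass $m$, polarized along $z$, in the trap $V=m[\omega_r^2(t)(x^2+y^2)+\omega_z^2(t)z^2]/2$. Without quantum pressure, the eGPE for the density $\rho$ and velocity $\nabla S$ reads, inside the cloud,

$$\partial_t\rho+\nabla\cdot(\rho\nabla S)=0,\qquad m\,\partial_tS+\tfrac m2|\nabla S|^2+V+g_0K\rho+\gamma_Q\rho^{3/2}=0. \tag{1}$$

Here $g_0=4\pi\hbar^2a_i/m$, and $a_i$ is the undriven scattering length. The operator $K$ contains the contact and dipolar interactions. Its Fourier multiplier is

$$\frac{a(t)}{a_i}-\varepsilon+3\varepsilon\frac{k_z^2}{k^2},\qquad \varepsilon=\frac{a_{\rm dd}}{a_i}\in[0,1). \tag{2}$$

The LHY coefficient $\gamma_Q$ is set to zero until Sec. VI. This is the hydrodynamic model of Ref. [7], and "exact" below refers to it.

## III. Ground state and breathing motion

For a cloud with radii $R$ and $Z$, define

$$\boldsymbol\xi=\Big(\frac xR,\frac yR,\frac zZ\Big),\quad f=1-\xi^2,\quad \kappa=\frac RZ,\quad \rho_c=\frac{15N}{8\pi R^2Z},\quad v^2=\frac{g_0\rho_c}{m}.$$

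On the sphere $\xi=1$, let $u=\xi_3$ and

$$h=1+(\kappa^2-1)u^2,\qquad s=\frac{\kappa^2u^2}{h},\qquad \sigma=\frac{a(t)}{a_i}-\varepsilon+3\varepsilon s. \tag{3}$$

Thus $\sigma$ is the multiplier (2) evaluated along the normal to the cloud surface.

Let $\langle\cdot\rangle_\ell$ be the average over $0\le u\le1$ with weight $(1-u^2)^\ell/W_\ell$, where $W_\ell=\int_0^1(1-u^2)^\ell du$. The interaction enters only through

$$G_\ell=\langle\sigma\rangle_\ell=\frac{a(t)}{a_i}-\varepsilon+\frac{3\varepsilon\kappa^2}{2\ell+3}\,{}_2F_1\!\left(1,\tfrac32;\ell+\tfrac52;1-\kappa^2\right) \tag{4}$$

and $G_z=3\langle u^2\sigma\rangle_0=3G_0-2G_1$.

The scaling solution [9] has density $\rho_cf_+$, with $f_+=\max(f,0)$, and velocity $(\dot R\xi_1,\dot R\xi_2,\dot Z\xi_3)$. Its radii obey

$$\ddot R+\omega_r^2(t)R=\frac{2v^2G_1}{R},\qquad \ddot Z+\omega_z^2(t)Z=\frac{2v^2G_z}{Z}. \tag{5}$$

In equilibrium, the trap ratio $\gamma=\omega_z/\omega_r$ fixes $\kappa$ uniquely through $\gamma^2=\kappa^2G_z/G_1$ (Appendix B). In equations of motion all these quantities take their instantaneous values. Elsewhere they take their equilibrium values.

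## IV. Periodic driving protocols

We treat the drives

$$a(t)=a_i(1+\mathcal A_a\cos\omega_dt),\qquad \omega_{r,z}^2(t)=\omega_{r,z}^2(1+\mathcal A_{r,z}\cos\omega_dt). \tag{6}$$

Reference [7] uses $\mathcal A_a$ alone or $\mathcal A_r$ alone. A third useful protocol is the *compensated drive*

$$\mathcal A_r=\mathcal A_a/G_1,\qquad \mathcal A_z=\mathcal A_a/G_z. \tag{7}$$

By Eq. (5), it leaves the cloud exactly at rest.

For the other drives, our weak-drive formulas refer to the small periodic solution of Eq. (5). It exists when neither breathing frequency is an integer multiple of $\omega_d$.

## V. Faraday instability

### A. Exact equations for all modes

Write the density as $\rho_c(f+\zeta)_+$ and add a small term $\chi$ to the velocity potential. Let $V_n$ be the space of polynomials in $\boldsymbol\xi$ of degree $n$ that are orthogonal, on the unit ball $B$, to all polynomials of lower degree. Expand $\zeta$ and $\chi$ in these spaces.

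An element of $V_n$ is determined by its values on the unit sphere. These values fill the space $\mathcal H_n$ spanned by spherical harmonics of degrees $n,n-2,\dots$. Let $\Pi_n$ be the orthogonal projector onto $\mathcal H_n$, and $\nabla_S$ the gradient on the sphere.

Our central result, proved in Appendix A, holds for arbitrary $a(t)$, $\omega_r(t)$ and $\omega_z(t)$. *Different degrees $n$ never couple, and the surface values of each component obey*

$$R^2\dot\zeta_n=\mathcal L_n\chi_n,\qquad \dot\chi_n=-v^2\,\Pi_n(\sigma\zeta_n),\qquad \mathcal L_n=n(n+3)h+\nabla_S\cdot h\nabla_S. \tag{8}$$

The azimuthal number $\ell$ is also conserved, and by reflection symmetry we take $\ell\geq0$. Let $\varpi\in\{0,1\}$ be the parity of $n-\ell$. The block $(n,\ell)$ has the basis

$$e_j=(1-u^2)^{\ell/2+j}u^\varpi e^{i\ell\phi},\qquad 0\le j\le(n-\ell-\varpi)/2.$$

With $k=\ell+2j$ and $d=k+\varpi$, the kinetic operator is tridiagonal:

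$$\begin{aligned}\mathcal L_ne_j={}&\kappa^2(k^2-\ell^2)e_{j-1}-(\kappa^2-1)(n-d)(n+d+3)e_{j+1}\\&+\big\{\kappa^2[n(n+3)-d(d+1)]-(\kappa^2-1)(k^2-\ell^2+2k)\big\}e_j.\end{aligned} \tag{9}$$

The operator $\Pi_n\sigma$ has the matrix $\mathsf W^{-1}\mathsf G$. For $\varpi=0$,

$$\mathsf W_{ij}=W_{\ell+i+j},\qquad \mathsf G_{ij}=W_{\ell+i+j}\,G_{\ell+i+j}. \tag{10}$$

For $\varpi=1$, each entry $X_{\ell+i+j}$ is replaced by $X_{\ell+i+j}-X_{\ell+i+j+1}$. No truncation is involved, and axial motion is fully included.

### B. Hill analysis of the surface-mode instability

The block $n=\ell$ contains only the polygonal mode $(\xi_1+i\xi_2)^\ell$. For its amplitude, Eq. (8) gives $R^2\dot\zeta=2\ell\chi$ and $\dot\chi=-v^2G_\ell\zeta$. The displacement of the rim is proportional to $q=R\zeta$. Using $\frac d{dt}(R^2\dot\zeta)=R\ddot q-\ddot Rq$ and Eq. (5), we obtain

$$\boxed{\ \ddot q+\Big[\omega_r^2(t)+\frac{2v^2}{R^2}\big(\ell G_\ell-G_1\big)\Big]q=0.\ } \tag{11}$$

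This equation is exact at any drive amplitude. Without driving it gives

$$\nu_\ell\equiv\frac{\omega_\ell^2}{\omega_r^2}=\ell\,\frac{G_\ell}{G_1}, \tag{12}$$

which is the closed form of the frequencies evaluated in Ref. [7].

In our notation, the Mathieu equation of Ref. [7] is

$$\ddot\zeta+\omega_\ell^2\big[1+(\mathcal A_a/G_\ell)\cos\omega_dt\big]\zeta=0. \tag{13}$$

Equation (11) reduces to it for the compensated drive (7), but not for modulation of $a$ alone. The case $\ell=1$ shows the difference. There Eq. (13) predicts an interaction-driven instability of the center of mass, which Kohn's theorem forbids [15]. In Eq. (11) the interaction cancels at $\ell=1$, as required.

To first order in the drive, the principal tongue of a mode with $\ell\ge2$ and its peak growth rate are (Appendix C)

$$|\omega_d-2\omega_\ell|<2\Gamma_\ell,\qquad \Gamma_\ell=\frac{\omega_\ell}4\,\big|b_\ell^a\mathcal A_a+b_\ell^r\mathcal A_r+b_\ell^z\mathcal A_z\big|. \tag{14}$$

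The coefficients involve the logarithmic derivatives of $G_\ell$ and $G_z$ with respect to $\kappa$,

$$p_\ell=2(\ell+1)\Big(1-\frac{G_{\ell+1}}{G_\ell}\Big),\qquad p_z=\frac{3p_0G_0-2p_1G_1}{G_z}. \tag{15}$$

Set

$$\alpha=4\nu_\ell-4+p_1,\qquad \alpha'=3+p_z-4\nu_\ell/\gamma^2,\qquad \Delta=\alpha\alpha'+(1+p_1)(2-p_z).$$

Then

$$b_\ell^z=\frac{\alpha-p_\ell+4p_\ell(\nu_\ell-1)}{\Delta},\qquad b_\ell^r=\frac{p_\ell+(2-p_z)b_\ell^z}{\alpha},\qquad b_\ell^a=\frac1{G_\ell}-\frac{b_\ell^r}{G_1}-\frac{b_\ell^z}{G_z}. \tag{16}$$

The Mathieu equation keeps only the first term of $b_\ell^a$.

Table I evaluates these formulas for the gas of Ref. [7], which has $\varepsilon=131/150$, $(\omega_r,\omega_z)=2\pi\times(43,133)$ Hz and $\kappa=2.2657$. For this gas $G_1=1.2409$, $G_z=2.3125$, $p_1=0.638$ and $p_z=0.242$.

**Table I.** Drive coefficients and first-order growth rates at amplitude 0.25. Rates are in s⁻¹.

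| $\ell$ | $1/G_\ell$ | $b_\ell^a$ | $b_\ell^r$ | Rate from Eq. (13) | Rate, $a$ drive | Rate, $\omega_r$ drive |
|---|---|---|---|---|---|---|
| 2 | 0.959 | 0.430 | 0.438 | 21.0 | 9.4 | 9.6 |
| 3 | 1.096 | 0.589 | 0.331 | 27.5 | 14.8 | 8.3 |
| 4 | 1.224 | 0.706 | 0.286 | 33.5 | 19.4 | 7.8 |
| 5 | 1.343 | 0.806 | 0.261 | 39.3 | 23.6 | 7.6 |
| 6 | 1.456 | 0.894 | 0.246 | 44.8 | 27.5 | 7.6 |

Equation (13) overestimates the rates, and hence the tongue widths, by factors from 2.2 at $\ell=2$ to 1.6 at $\ell=6$.

Reference [7] reports onset times of about 1500, 600 and 510 ms for $\ell=2,4,6$, all starting from the same noise level. Our rates convert these to 14, 12 and 14 e-foldings, which are nearly equal, as expected for a common seed. The Mathieu rates give 31, 20 and 23. This is only a consistency check, since onset times do not measure growth rates directly.

### C. Dependence on interactions, confinement and protocol

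For every $0<\varepsilon<1$ and every trap ratio, Appendix B proves

$$\omega_{\ell-1}<\omega_\ell<\sqrt\ell\,\omega_r\quad(\ell\ge2),\qquad 0<\frac{\partial\ln\omega_2}{\partial a_i}<\frac{\partial\ln\omega_3}{\partial a_i}<\cdots. \tag{17}$$

The derivatives are taken at fixed trap and fixed $a_{\rm dd}$. Dipolar forces therefore lower every polygonal resonance without changing their order. Each resonance rises with the scattering length, and higher polygons respond more strongly. Reference [7] observed these trends in examples with $\ell\le6$.

All protocols have their tongue tips at $2\omega_\ell$, but their strengths differ. Let $\omega_+$ be the upper of the two breathing frequencies of Eq. (5). Appendix C proves two statements for every $\ell\ge2$ and $0\le\varepsilon<1$.

1. *If $2\omega_\ell<\omega_+$, then $b_\ell^r>0$, $b_\ell^z>0$ and $b_\ell^a<1/G_\ell$.*
2. *There is a trap ratio with $2\omega_\ell<\omega_+$ at which $b_\ell^a=0$.*

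At that trap ratio, the trap drive excites the polygon at first order and the interaction drive does not.

For a contact gas, Eq. (16) becomes

$$b_\ell^r=\frac1{1+2(\ell-1)(3-4\ell/\gamma^2)},\qquad b_\ell^a=4(\ell-1)\Big(1-\frac{2\ell}{\gamma^2}\Big)b_\ell^r, \tag{18}$$

so the tongue closes at $\omega_z=\sqrt{2\ell}\,\omega_r$. For a flat Thomas–Fermi cloud, $\gamma\to\infty$,

$$b_\ell^r\to\frac1{6\ell-5},\qquad b_\ell^a\to\frac{4(\ell-1)}{(6\ell-5)(1+2\varepsilon)}. \tag{19}$$

The error of Eq. (13) thus persists under tight confinement. At $\varepsilon=0$ it also affects the Mathieu equation of Ref. [5].

Two observations of Ref. [7] remain unexplained. No triangular pattern was found there under trap modulation, although statement 1 shows that no hydrodynamic selection rule forbids it. The trap-driven square was also described as only slightly delayed, whereas Table I gives a rate 2.5 times smaller. Fitting growth rates from a controlled seed would test both points.

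### D. Bulk sum resonances

In larger blocks, two different modes can grow together when $\omega_d$ equals the sum of their frequencies. The compensated drive isolates the dipolar origin of this effect, because it involves no background motion.

*Under the compensated drive, a contact gas has no first-order sum resonance between modes of different frequencies. For every $0<\varepsilon<1$, every trap ratio and every $\ell$, the block $(\ell+2,\ell)$ has two distinct frequencies, and their sum tongue is open at first order.*

The proof is in Appendix C. The resulting bulk pattern oscillates at two frequencies, neither of which is $\omega_d/2$.

## VI. Resonances beyond mean field

We now restore the LHY term, with the coefficient used in Ref. [7]. Its relative strength is

$$\lambda=\frac{\gamma_Q\sqrt{\rho_c}}{g_0}=\frac{32}{3\sqrt\pi}\sqrt{\rho_ca_i^3}\,\big(1+\tfrac32\varepsilon^2\big).$$

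The ground state is then no longer a parabola on an ellipsoid. Nevertheless, the first-order frequency shift is a finite sum (Appendix D):

$$\boxed{\ \frac{\delta\omega_\ell}{\omega_\ell}=\lambda\,\frac{2\ell+3}{4G_\ell}\sum_{k=1}^{\ell-1}c_k\Big\{t_{\ell k}\big[1-G_\ell Q_k(0)\big]+\langle\sigma Q_k-1\rangle_\ell\Big\}.\ } \tag{20}$$

With $\mathrm B$ the beta function, the constants are

$$c_k=(-1)^k\frac{4k+3}2\binom{3/2}{k}\mathrm B\big(k+\tfrac32,\tfrac52\big),\qquad t_{\ell k}=\prod_{j=1}^k\frac{2\ell-2j}{2\ell+2j+1}. \tag{21}$$

The function $Q_k(u)$ is the even polynomial of degree at most $2k$ that satisfies $\Pi_{2k}(\sigma Q_k)=1$. Equation (D2) gives it explicitly. For $\varepsilon=0$ one has $Q_k=1$ and the shift vanishes, in agreement with Ref. [16].

The gas of Ref. [7] has $\rho_c=1.548\times10^{20}$ m⁻³, so $\lambda=0.1135$.

**Table II.** Resonant drive frequencies $2\omega_\ell/2\pi$, in Hz.

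| $\ell$ | $\delta\omega_\ell/(\lambda\omega_\ell)$ | Mean field | With LHY | eGPE [7] |
|---|---|---|---|---|
| 2 | 0.087 | 111.5 | 112.6 | 112 |
| 3 | 0.148 | 127.7 | 129.8 | 129 |
| 4 | 0.195 | 139.6 | 142.7 | 147 |
| 5 | 0.233 | 149.0 | 152.9 | 162 |
| 6 | 0.264 | 156.7 | 161.4 | 174 |

The LHY term is not negligible in this superfluid. It accounts for about 40%, 30% and 27% of the gap to the simulations at $\ell=4$, 5 and 6.

Reference [7] attributed that gap partly to axial excitations omitted from the hydrodynamic description. Equation (8) includes them and shows that they do not shift the tongue tips. The remaining gap must come from effects omitted here, such as quantum pressure, higher orders in $\lambda$, or finite drive and pattern amplitudes.

## VII. Summary and Conclusions

The linear stability of a driven Thomas–Fermi dipolar superfluid reduces exactly to the finite systems (8). For polygonal patterns this gives the Hill equation (11), which corrects the Mathieu description at leading order in the drive. It also shows that interaction and trap modulation are inequivalent. The same reduction establishes the dipolar lowering of all polygonal resonances, the existence of bulk sum resonances, and the LHY shift for every $\ell$.

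The theory is linear in the pattern amplitude and does not cover supersolids. The LHY term was included in the frequencies, but not in the growth rates. Quantum pressure matters at large $n$, particularly if $a(t)$ falls below $a_{\rm dd}$ during the cycle, as it does in Ref. [7].

Two predictions offer direct tests. The interaction-driven tongue should close at a specific trap ratio, and the compensated drive should restore the larger rates of Eq. (13).

## Appendix A: Derivation of the mode equations

**Interaction operator.** The space $V_n$ is spanned by the Zernike functions $\mathcal R_n^L(\xi)Y_{LM}$, where

$$\mathcal R_n^L=\xi^LP^{(0,L+1/2)}_{(n-L)/2}(2\xi^2-1),\qquad L=n,n-2,\dots$$

The endpoint values of the Jacobi polynomials give

$$\mathcal R_n^L(1)=1,\qquad 2\,\partial_\xi\mathcal R_n^L(1)=n(n+3)-L(L+1). \tag{A1}$$

Restriction to the sphere is therefore a bijection from $V_n$ to $\mathcal H_n$.

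We use two standard integrals of spherical Bessel functions [17,18], the second valid for even $n-n'$:

$$\int_0^1\mathcal R_n^L(\xi)j_L(k\xi)\xi^2d\xi=(-1)^{\frac{n-L}2}\frac{j_{n+1}(k)}k,\qquad \int_0^\infty j_{n+1}j_{n'+1}\,dk=\frac{\pi\delta_{nn'}}{2(2n+3)}.$$

Since $(-i)^L(-1)^{(n-L)/2}=(-i)^n$, the plane-wave expansion gives, for every $P\in V_n$,

$$\int_BP\,e^{-i\mathbf k\cdot\boldsymbol\xi}\,d^3\xi=4\pi(-i)^n\,\frac{j_{n+1}(k)}k\,P(\hat{\mathbf k}). \tag{A2}$$

In scaled coordinates, the multiplier (2) is $\sigma$ evaluated at $u=\hat k_3$. Take $P\in V_n$ and $Q\in V_{n'}$, extended by zero outside $B$. Plancherel's theorem gives

$$\int_B\bar P\,KQ=\frac{\delta_{nn'}}{2n+3}\oint\sigma\bar PQ, \tag{A3}$$

where $\oint$ is the integral over the unit sphere. For odd $n-n'$ the angular integral vanishes by parity. The spaces $V_n$ are complete in $L^2(B)$. Hence $KQ$, restricted to $B$, lies in $V_{n'}$ and has surface values $\Pi_{n'}(\sigma Q)$.

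In particular, $\xi_1$, $\xi_2$ and $\xi_3$ are eigenfunctions with eigenvalues $G_1$, $G_1$ and $G_z$. The gradient of $f_+$ is $-2\boldsymbol\xi$ in $B$ and zero outside, so

$$\nabla_\xi Kf_+=-2(G_1\xi_1,G_1\xi_2,G_z\xi_3)\quad\text{in }B.$$

Inserting this into the gradient of Eq. (1) gives Eq. (5).

**Linearization.** Take time derivatives at fixed $\boldsymbol\xi$. This absorbs advection by the background flow, while the factor $\rho_c(t)$ absorbs its compression. Because $f$ vanishes on the sphere, the mass between the perturbed and unperturbed boundaries is of second order. Equation (1) becomes

$$R^2\dot\zeta=\mathcal L\chi,\qquad \dot\chi=-v^2K\zeta,\qquad \mathcal L=-\nabla_\xi\cdot fM\nabla_\xi, \tag{A4}$$

with $M=\mathrm{diag}(1,1,\kappa^2)$.

**Kinetic operator.** The operator $\mathcal L$ is symmetric on polynomials and does not raise their degree. It therefore preserves each $V_n$. On the sphere $f=0$ and $h=\boldsymbol\xi\cdot M\boldsymbol\xi$, so

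$$\mathcal LP=2\boldsymbol\xi\cdot M\nabla P=2h\,\partial_\xi P+\nabla_Sh\cdot\nabla_SP.$$

By Eq. (A1), $2\partial_\xi P=[n(n+3)+\nabla_S^2]P$ there. This proves Eq. (8).

Equation (9) follows from $h=\kappa^2-(\kappa^2-1)(1-u^2)$ and

$$\nabla_S^2e_j=(k^2-\ell^2)e_{j-1}-d(d+1)e_j,\qquad \nabla_Sh\cdot\nabla_Se_j=-2(\kappa^2-1)(k\,e_j-d\,e_{j+1}).$$

Equation (10) lists the overlaps $\oint\bar e_ie_j$ and $\oint\sigma\bar e_ie_j$, divided by $4\pi$.

## Appendix B: Monotonicity of the resonance frequencies

Equation (4) is Euler's integral for ${}_2F_1$ in the variable $u^2$. Direct differentiation gives

$$\kappa\,\partial_\kappa s=2s(1-s)=u(1-u^2)\,\partial_us. \tag{B1}$$

Integrating the last form by parts, with $W_{\ell+1}/W_\ell=(2\ell+2)/(2\ell+3)$, gives

$$\kappa\,\partial_\kappa G_\ell=2(\ell+1)(G_\ell-G_{\ell+1}).$$

This proves Eq. (15). The middle form of Eq. (B1) lies between $0$ and $2s$, so $0\le p_\ell<2$ and $0\le p_z<2$. Comparing the two forms also gives

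$$(\ell+1)G_{\ell+1}-\ell G_\ell=\big(1-\tfrac12p_\ell\big)G_\ell=1-\varepsilon+3\varepsilon\langle s^2\rangle_\ell>0. \tag{B2}$$

Hence $\omega_\ell$ increases strictly with $\ell$.

Raising $\ell$ multiplies the weight by a decreasing function of $u$, whereas $s$ increases with $u$. By Chebyshev's integral inequality, $\langle s\rangle_\ell$ and $\langle s^2\rangle_\ell$ decrease strictly with $\ell$. For $\varepsilon>0$ and $\ell\ge2$ this gives $G_\ell<G_1<G_z$, and therefore $\omega_\ell<\sqrt\ell\,\omega_r$.

The logarithmic derivative of $\kappa^2G_z/G_1$ is $2-p_1+p_z>0$. Also, $G_z/G_1$ lies between $1$ and $(1+2\varepsilon)/(1-\varepsilon)$. Thus $\kappa$ is a smooth increasing function of $\gamma$, running from $0$ to $\infty$.

For the dependence on $a_i$, set $\tau=(a_i/a_{\rm dd}-1)/3$ and $\tilde G=G/(3\varepsilon)$, so that $\tilde G_\ell=\tau+\langle s\rangle_\ell$. Differentiating the equilibrium condition at fixed $\gamma$ and using Eq. (B2) gives

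$$0<\theta\equiv\frac{d\ln\kappa}{d\tau}=\frac{1/\tilde G_1-1/\tilde G_z}{2-p_1+p_z}<\frac1{(2-p_1)\tilde G_1}=\frac1{2(\tau+\langle s^2\rangle_1)}.$$

Using Eq. (B2) again,

$$\frac{d\ln\tilde G_\ell}{d\tau}=\frac1{\tilde G_\ell}+\theta p_\ell=2\theta+\frac{1-2\theta(\tau+\langle s^2\rangle_\ell)}{\tilde G_\ell}.$$

For $\ell\ge1$, the last numerator is positive and increases with $\ell$, while its denominator decreases. The whole expression therefore increases strictly with $\ell$. Since $\nu_\ell=\ell\tilde G_\ell/\tilde G_1$, this completes the proof of Eq. (17).

## Appendix C: Growth rates and inequivalence of the protocols

**General rate.** Write a block as $\dot\zeta=\mathsf L\chi$, $\dot\chi=-\mathsf K\zeta$. In equilibrium and for $n\ge1$, both operators are symmetric and positive in the surface inner product. They therefore admit real normal modes with

$$\mathsf L\chi_j=\Omega_j\zeta_j,\qquad \mathsf K\zeta_j=\Omega_j\chi_j,\qquad (\chi_i,\zeta_j)=\delta_{ij}.$$

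Let the first-order modulations be $\delta\mathsf L\cos\omega_dt$ and $\delta\mathsf K\cos\omega_dt$. Put $\zeta=\sum_j\zeta_j\,\mathrm{Re}\,\psi_j$ and $\chi=\sum_j\chi_j\,\mathrm{Im}\,\psi_j$. Near an isolated resonance $\omega_d=\Omega_i+\Omega_j$, first-order averaging gives

$$i\dot\psi_i=\Omega_i\psi_i+\tfrac14C_{ij}e^{-i\omega_dt}\bar\psi_j,\qquad C_{ij}=(\zeta_i,\delta\mathsf K\zeta_j)-(\chi_i,\delta\mathsf L\chi_j), \tag{C1}$$

and the same equation with $i$ and $j$ exchanged. The growth rate is

$$\Big[\tfrac1{16}C_{ij}^2-\tfrac14(\omega_d-\Omega_i-\Omega_j)^2\Big]^{1/2}.$$

**Polygonal modes.** Here $\mathsf L\propto R^{-2}$ and $\mathsf K\propto G_\ell/(R^2Z)$, so $C=\omega_\ell\,\delta\ln(G_\ell/Z)$. Write $\delta R/R=X\cos\omega_dt$ and $\delta Z/Z=Y\cos\omega_dt$. Then

$$C/\omega_\ell=\mathcal A_a/G_\ell+p_\ell X-(1+p_\ell)Y. \tag{C2}$$

At $\omega_d=2\omega_\ell$, linearizing Eq. (5) gives

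$$-\alpha X+(1+p_1)Y=\frac{\mathcal A_a}{G_1}-\mathcal A_r,\qquad (2-p_z)X+\alpha'Y=\frac{\mathcal A_a}{G_z}-\mathcal A_z. \tag{C3}$$

Solving this pair and substituting into Eq. (C2) yields Eqs. (14) and (16).

**Statement 1.** Equations (12) and (15) give $p_1=4-2\nu_2$. Since $\nu_\ell\ge\nu_2>1$, we have $\alpha\ge2\nu_2>2>p_\ell$. The numerator of $b_\ell^z$ is therefore positive.

The squared breathing frequencies, in units of $\omega_r^2$, are the roots of

$$D(w)=(4-p_1-w)\big[\gamma^2(3+p_z)-w\big]-\gamma^2(1+p_1)(2-p_z).$$

We have $D(4\nu_\ell)=-\gamma^2\Delta$. Because $D(4-p_1)<0$ and $4\nu_\ell>4-p_1$, the point $4\nu_\ell$ lies above the lower root. Hence $\Delta>0$ exactly when $2\omega_\ell<\omega_+$. Equation (16) then gives all three inequalities.

**Statement 2.** As $\gamma\to\infty$, each $G$ tends to $1+2\varepsilon$ and each $p$ tends to zero. Thus $\Delta\to2(6\ell-5)>0$, and Eq. (19) follows. As $\gamma\to0$, we have $\alpha'\to-\infty$ and $\alpha>2$, so $\Delta\to-\infty$.

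Let $\gamma_0$ be the largest zero of $\Delta$. On $(\gamma_0,\infty)$, $\Delta$ is positive and $b_\ell^a$ is continuous. As $\gamma\downarrow\gamma_0$, both $b_\ell^z$ and $b_\ell^r$ tend to $+\infty$, so $b_\ell^a\to-\infty$. At large $\gamma$, Eq. (19) shows that $b_\ell^a>0$. It therefore vanishes in between.

**Sum resonances.** For the compensated drive, $\delta\mathsf L=0$ and $\delta\mathsf K=v^2\mathcal A_a$. Hence $C_{ij}=v^2\mathcal A_a(\zeta_i,\zeta_j)$, where the $\zeta_j$ are eigenvectors of $\mathsf{LK}$. If $\varepsilon=0$, then $\mathsf K$ is a multiple of the identity. Modes of different frequencies are then orthogonal, and $C_{ij}=0$.

Now let $\varepsilon>0$. In a two-dimensional block, either equal frequencies or orthogonal eigenvectors would make $\mathsf{LK}$ symmetric, which means $[\mathsf L,\mathsf K]=0$. It suffices to exclude this.

Put $t=u^2$ and use the basis $\{1-t,\,t\}\,e_0$ of the block $(\ell+2,\ell)$. The coordinates of a linear function of $t$ are then its values at $t=0$ and $t=1$. Equation (9) gives

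$$R^2\mathsf L=\begin{pmatrix}6\ell+8&2\\4(\ell+1)\kappa^2&2\ell+6\kappa^2\end{pmatrix}.$$

Let $r_0(t)$ be the linear function that represents evaluation at $0$, so that $\langle r_0P\rangle_\ell=P(0)$ for all linear $P$. Then $\langle r_0t\rangle_\ell=0$ and $r_0(0)=\langle r_0^2\rangle_\ell>0$. Thus $r_0$ changes from positive to negative at some $t_0\in(0,1)$. Since $\sigma$ increases strictly with $t$,

$$\mathsf K_{12}/v^2=\langle r_0\,t\,\sigma\rangle_\ell=\big\langle r_0\,t\,[\sigma-\sigma(t_0)]\big\rangle_\ell<0.$$

The same argument, with evaluation at $1$ and the factor $1-t$, gives $\mathsf K_{21}>0$. Therefore

$$[\mathsf L,\mathsf K]_{11}=\mathsf L_{12}\mathsf K_{21}-\mathsf K_{12}\mathsf L_{21}>0,$$

which proves the statement of Sec. V D.

## Appendix D: Derivation of the LHY shift

**Ground state.** Keep the mean-field coordinates and write the equilibrium density as $\rho_c(f+\eta)_+$. To first order in $\lambda$, the function $K\eta+\lambda f^{3/2}$ is constant in $B$, and $\int_B\eta=0$.

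Expand $f^{3/2}=\sum_{k\ge0}c_k\mathcal R_{2k}^0$. Here $\mathcal R_{2k}^0=P_{2k+1}(\xi)/\xi$, with $P_j$ the Legendre polynomials. Rodrigues' formula for the Jacobi polynomials and $k$ integrations by parts give the coefficients (21). They decay as $k^{-4}$, and evaluation at $\xi=1$ gives $\sum_{k\geq0}c_k=0$. By Eq. (A3),

$$\eta=-\lambda\sum_{k\ge1}c_kQ_k, \tag{D1}$$

where each $Q_k$ is extended from the sphere to its element of $V_{2k}$. The surface series converges in $L^2$ because $\sigma\ge1-\varepsilon$.

To find $Q_k$, we use the classical Geronimus construction

$$S_k=P_{2k+2}-\frac{J_{k+1}}{J_k}P_{2k},\qquad J_k=\int_0^1\frac{P_{2k}}h\,du.$$

With weight $1/h$, the polynomial $S_k$ is orthogonal to $1$. It is also orthogonal to $h$ times any even polynomial of degree at most $2k-2$. It is therefore the orthogonal polynomial of degree $2k+2$ for this weight, and its zeros lie in $(-1,1)$.

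Let $u_*$ be a zero of the even quadratic $h\sigma$. It lies outside $[-1,1]$ and may be imaginary. Then

$$Q_k(u)=\frac{h(u)-h(u_*)S_k(u)/S_k(u_*)}{h(u)\,\sigma(u)}. \tag{D2}$$

Indeed, the numerator vanishes at $\pm u_*$, so $Q_k$ is a polynomial. Moreover $\sigma Q_k-1\propto S_k/h$, which $\Pi_{2k}$ annihilates. The cases in which $h$ or $h\sigma$ is constant follow by continuity. For Table II, $Q_k(0)=1.187$, $1.872$, $2.604$, $3.33$ and $4.00$ for $k=1,\dots,5$.

**Perturbed mode.** The boundary of the cloud moves outward by $\eta/2$. With $\Lambda=\omega^2R^2/v^2$, the eigenvalue problem to first order is

$$\zeta=\mathcal L\chi-\nabla\cdot(\eta M\nabla\chi),\qquad \Lambda\chi=K\zeta+\tfrac32\lambda f^{1/2}\zeta+\Phi_s.$$

Here $\Phi_s$ is the interior field of a layer on the sphere with surface density $\eta\zeta/2$. At zeroth order, $\chi=w\equiv(\xi_1+i\xi_2)^\ell$, $\zeta=2\ell w$ and $\Lambda=2\ell G_\ell$.

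We project the second equation onto $w$. Terms containing the correction to $\chi$ cancel, because $w$ is an eigenfunction of both symmetric operators $K$ and $\mathcal L$. Integration by parts gives

$$-\int_B\bar w\,\nabla\cdot(\eta M\nabla w)=2\ell^2\int_B\eta\,\xi_\perp^{2\ell-2}-\ell\oint\eta\,\xi_\perp^{2\ell},$$

where $\xi_\perp^2=\xi_1^2+\xi_2^2$.

For the layer term, recall that $K=1-\varepsilon+3\varepsilon\,\partial_z^2\nabla^{-2}$ in physical coordinates. By the jump relation for second derivatives of a Newtonian potential, its field jumps by $\sigma$ times the density step at the surface. Just outside the sphere, $Kw$ therefore equals $(G_\ell-\sigma)w$. Symmetry of $K$ gives

$$\int_B\bar w\,\Phi_s=\ell\oint\eta\,(G_\ell-\sigma)\,\xi_\perp^{2\ell}.$$

The two surface terms proportional to $G_\ell$ cancel. After division by $2\ell$,

$$G_\ell\frac{\delta\Lambda}{\Lambda}\int_B\xi_\perp^{2\ell}=\ell G_\ell\int_B\eta\,\xi_\perp^{2\ell-2}-\frac12\oint\sigma\eta\,\xi_\perp^{2\ell}+\frac{3\lambda}2\int_Bf^{1/2}\xi_\perp^{2\ell}. \tag{D3}$$

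**Termination of the sum.** Apply the divergence theorem to $(f^{3/2}-c_0)\,\xi_\perp^{2\ell-2}\boldsymbol\xi_\perp$. It gives

$$\frac32\int_Bf^{1/2}\xi_\perp^{2\ell}=\sum_{k\ge1}c_k\Big[\ell\int_B\mathcal R_{2k}^0\,\xi_\perp^{2\ell-2}-\frac12\oint\xi_\perp^{2\ell}\Big].$$

With Eq. (D1), the right side of Eq. (D3) becomes

$$\lambda\sum_{k\ge1}c_k\Big[\ell\int_B\big(\mathcal R_{2k}^0-G_\ell Q_k\big)\xi_\perp^{2\ell-2}+\frac12\oint(\sigma Q_k-1)\,\xi_\perp^{2\ell}\Big]. \tag{D4}$$

Both integrals vanish for $k\ge\ell$. The first vanishes by the orthogonality of $V_{2k}$, and the second because $\xi_\perp^{2\ell}\in\mathcal H_{2k}$.

Moments in $\xi_\perp$ depend only on the Fourier transform in the plane $k_3=0$. By Eq. (A2), we may therefore replace $Q_k$ by $Q_k(u{=}0)\,\mathcal R_{2k}^0$ in the first integral. The Legendre moment $\int_0^1\xi^{2\ell-1}P_{2k+1}\,d\xi=t_{\ell k}/(2\ell+1)$ gives

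$$\ell\int_B\mathcal R_{2k}^0\,\xi_\perp^{2\ell-2}=\frac{2\ell+3}2\,t_{\ell k}\int_B\xi_\perp^{2\ell}.$$

Finally, $\oint\xi_\perp^{2\ell}=(2\ell+3)\int_B\xi_\perp^{2\ell}$ and $\delta\Lambda/\Lambda=2\,\delta\omega_\ell/\omega_\ell$. Substituting these into Eqs. (D3) and (D4) yields Eq. (20).
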